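\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[A Fr\'echet smooth $C(K)$ with no $C^2$ norm]{A space $C(K)$ with a Fr\'echet smooth norm and no norm of class $C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct, from copies of Kurepa's tree $\sigma\Q$, a scattered compact space $K$ such that $C(K)$ has an equivalent locally uniformly rotund norm and an equivalent norm of class $C^1$, but no equivalent norm of class $C^2$. This disproves Haydon's conjecture that a space $C(K)$ with a norm of class $C^1$ must have one of class $C^\infty$.
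\end{abstract}

\maketitle

A norm on a real Banach space is of class $C^k$ if it is $k$ times continuously Fr\'echet differentiable away from the origin. For $k=1$ this is the same as being Fr\'echet smooth. A space $C(K)$ can have an equivalent norm of this kind only when the compact space $K$ is scattered, and much of what is known about the scattered case has been learnt from trees. Haydon \cite{Haydontrees} proved that, for a tree $\Upsilon$, the space $C_0(\Upsilon)$ has an equivalent Fr\'echet smooth norm if and only if it has an equivalent locally uniformly rotund (LUR) norm, and that it then has an equivalent norm of class $C^\infty$. Avil\'es \cite{Aviles} carried part of Haydon's analysis over to duals of James tree spaces. One of his main examples rests on Kurepa's tree $\sigma\Q$ of well ordered sets of rationals, and on the diagonal argument which shows that this tree is not a countable union of antichains. That argument is our starting point.

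His theorem on trees led Haydon to conjecture that \emph{every} space $C(K)$ with an equivalent norm of class $C^1$ has an equivalent norm of class $C^\infty$, cf.\ the introduction of \cite{HajHay}. The conjecture has been confirmed for the two standard sources of Fr\'echet smooth norms on these spaces: linear Talagrand operators, by Haydon \cite{Haydonsmooth}, and norms whose dual norm is LUR, by H\'ajek and Haydon \cite{HajHay}. We shall see that it is false, already at the second derivative. Recall that a norm \emph{depends locally on finitely many coordinates} if, near each nonzero point, it is a function of finitely many continuous linear functionals.

\begin{thm}\label{main}
There is a scattered compact space $K$, of the cardinality of the continuum, with the following properties.
\begin{enumerate}
\item $C(K)$ admits an equivalent LUR norm.
\item $C(K)$ admits an equivalent norm of class $C^1$.
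\item No equivalent norm on $C(K)$ has a Fr\'echet derivative which is locally uniformly continuous away from the origin, and none depends locally on finitely many coordinates. In particular, no equivalent norm is of class $C^2$.
\end{enumerate}
\end{thm}

In Section \ref{sectionK} we define $K$. To each node of $\sigma\Q$ we attach four sequences of isolated points, its tags. We then arrange many copies of the resulting space so that the tags of each copy accumulate at the nodes of further copies. The enlargement of a tree by auxiliary points is a device from \cite{Haydontrees}, applied to $\sigma\Q$ by Kubi\'s and Molt\'o \cite{KubMol}. It is the interaction between the copies that takes us outside the class of trees.

In Section \ref{sectionLUR} we use the tags to single out the nodes at which a function does not vanish. The other copies disturb this process, but for each fixed function the disturbance dies out far along the four sequences. This is enough for a LUR norm, from which we obtain a norm of class $C^1$ in Section \ref{sectionFrechet}.

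In Section \ref{sectionNo} we prove part (3). A norm of class $C^2$ which is sensitive to one copy of the tree is forced to use its tags. It is then sensitive, at a nearby point and at half the scale, to one of the following copies. The iteration converges to a point at which a theorem of H\'ajek \cite{Hajek} is violated. Two combinatorial lemmas on $\sigma\Q$ are proved in Section \ref{sectionKurepa}.

No additional axiom of set theory is needed. The derived set $K^{(\omega_1)}$ has only one point. This cannot be improved, since a compact space with empty $\omega_1$-th derived set is $\sigma$-discrete, and \cite{HajHay} then provides a norm of class $C^\infty$. Our proof does not decide whether $C(K)$ has a norm which is twice Fr\'echet differentiable away from the origin with a discontinuous second derivative.

\section{The compact space and its general properties}\label{sectionK}

Let $T=\sigma\Q$ be the set of all well ordered subsets of $\Q$, where $t\prec u$ means that $t$ is a proper initial segment of $u$. We denote by $t\wedge u$ the longest common initial segment of $t$ and $u$. For $q\in t$ we put $t|q=\{p\in t: p<q\}$. The symbols $\subset^*$ and $=^*$ stand for inclusion and equality modulo finite sets, and $\N=\{1,2,\ldots\}$. The proof of the first lemma is postponed to Section \ref{sectionKurepa}.

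\begin{lem}\label{setsA}
There are infinite sets $A_t\subset\N$, $t\in T$, such that $A_t\cap A_u=^*A_{t\wedge u}$ for all $t,u\in T$, and $A_u\setminus A_t$ is infinite whenever $t\prec u$.
\end{lem}

We fix these sets, an injection $n:\Q\to\N$, and a map
$$q\longmapsto (d(q),w(q),\pi(q))\in\{1,2,3,4\}\times\N\times\Q^{<\omega}$$
which takes each of its countably many possible values on a dense subset of $\Q$. Let $S=T\times\{1,2,3,4\}\times\N$. A triple $(t,i,k)\in S$ is called a \emph{tag of} $t$. For $t\in T$ we consider the countable set
$$I_t=\{r\in T: r\preceq t\}\cup\{(t|q,d(q),k): q\in t,\ k\leq n(q)\}\subset T\cup S.$$
Thus $I_t$ contains no tag of $t$, and it contains an initial part of exactly one of the four sequences of tags of each $r\prec t$.

\begin{defn}
A \emph{ladder} is a sequence $\lambda=(u,q_1,q_2,\ldots)$, where $u\in T$, the rationals $q_1<q_2<\cdots$ form a cofinal subset of $u$, and $\pi(q_j)=(q_1,\ldots,q_{j-1})$ for every $j$. We call $u$ the \emph{top} and the nodes $u|q_j$ the \emph{rungs} of $\lambda$. The \emph{blocks} of $\lambda$ are the pairwise disjoint finite sets
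$$B^\lambda_j=\{(u|q_j,i,k): i\neq d(q_j),\ k\leq w(q_1)\}\subset S.$$
\end{defn}

It will be important that the bound $w(q_1)$ does not depend on $j$. Notice also that two different ladders have only finitely many common rungs. Indeed, infinitely many common rungs force the tops to be equal. The two sequences of rationals then have infinitely many common terms, and the condition on $\pi$ shows that they coincide.

Let $\mathcal A$ be the set of all finite sequences of ladders, including the empty one, and let
$$L=\mathcal A\times(T\cup S),\qquad L_\alpha=\{\alpha\}\times(T\cup S).$$
The elements of $M=\mathcal A\times T$ are the \emph{nodes} of $L$, and those of $P=\mathcal A\times S$ are its \emph{tags}. We put $D_\emptyset=\emptyset$ and $D_{\alpha^\frown\lambda}=\{\alpha\}\times\bigcup_j B_j^\lambda$. With each node we associate a countable set:
$$V_{(\emptyset,t)}=\{\emptyset\}\times I_t,\qquad
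V_{(\alpha^\frown\lambda,t)}=\big(\{\alpha^\frown\lambda\}\times I_t\big)\cup\Big(\{\alpha\}\times\bigcup_{j\in A_t}B_j^\lambda\Big).$$
In all cases $V_{(\alpha,t)}\subset L_\alpha\cup D_\alpha$.

\begin{lem}\label{intersections}
The set $V_{(\alpha,t)}\cap V_{(\alpha,t')}$ differs from $V_{(\alpha,t\wedge t')}$ in finitely many tags. If $\alpha\neq\alpha'$, then $V_{(\alpha,t)}\cap V_{(\alpha',t')}$ is a finite set of tags.
\end{lem}

\begin{proof}
The set $I_t\cap I_{t'}$ consists of $I_{t\wedge t'}$ and finitely many tags of $t\wedge t'$. Together with Lemma \ref{setsA}, this gives the first assertion.

If $\alpha\neq\alpha'$, the two sets can meet in only two situations. In the first, $\alpha$ and $\alpha'$ differ just in their last ladder. Then $D_\alpha\cap D_{\alpha'}$ is finite, because the two ladders have finitely many common rungs. In the second, one sequence is obtained from the other by adding a ladder, say $\alpha'=\alpha^\frown\lambda$ with $\lambda=(u,q_1,q_2,\ldots)$. If $I_t$ meets $B_j^\lambda$, then $t|q=u|q_j$ for some $q\in t$ different from $q_j$, so that $t\wedge u=u|q_j$. This happens for at most one $j$.
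\end{proof}

Let $\mathcal R$ be the ring of subsets of $L$ generated by the sets $V_x$, $x\in M$, and the singletons $\{p\}$, $p\in P$. We refer to these sets as the \emph{generators}, and we give $L$ the topology which has $\mathcal R$ as a base.

\begin{prop}\label{topology}
The space $L$ is Hausdorff, locally compact and scattered, and $\mathcal R$ is the family of its compact open subsets. Every neighborhood of a node $(\alpha^\frown\lambda,t)$ contains $\{\alpha\}\times B^\lambda_j$ for infinitely many $j$.
\end{prop}

\begin{proof}
The members of $\mathcal R$ are open and closed, and they separate points. To see that they are compact, it is enough to show that every ultrafilter $\mathcal U$ on $L$ which contains some $V_{(\alpha,t)}$ converges. We can suppose that $\mathcal U$ contains no finite set. Let $r\preceq t$ be least with $V_{(\alpha,r)}\in\mathcal U$. By Lemma \ref{intersections}, a generator belongs to $\mathcal U$ if and only if it is of the form $V_{(\alpha,u)}$ with $r\preceq u$, that is, if and only if it contains $(\alpha,r)$. So $\mathcal U$ converges to $(\alpha,r)$.

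Tags are isolated points. In a nonempty set of nodes, any $(\alpha,t)$ with $t$ minimal is relatively isolated. Hence $L$ is scattered.

Finally, let $x=(\alpha^\frown\lambda,t)$. By Lemma \ref{intersections}, every neighborhood of $x$ contains all but finitely many points of $V_x\setminus V_{(\alpha^\frown\lambda,r)}$ for some $r\prec t$, or of $V_x$ if $t=\emptyset$. The sets $A_t\setminus A_r$ and $A_\emptyset$ are infinite, which gives the last assertion.
\end{proof}

Our compact space is the one-point compactification $K=L\cup\{\infty\}$. Since $L$ is locally countable, $K^{(\omega_1)}\subset\{\infty\}$. We shall work in the space
$$X=C_0(L).$$
As $C(K)$ is isomorphic to $X\oplus\R$, it suffices to construct the norms of parts (1) and (2) of Theorem \ref{main} on $X$. Since $L$ is scattered, $X$ is an Asplund space and $X^*=\ell_1(L)$.

By Lemma \ref{intersections}, the integer combinations of characteristic functions of generators are closed under products. They therefore include $\chi_W$ for every $W\in\mathcal R$. In particular, the characteristic functions of the generators span a dense subspace of $X$.

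The standard facts that we use about subdifferentials, Asplund spaces and Ekeland's variational principle can be found in \cite{Phelps}.

\section{A locally uniformly rotund norm}\label{sectionLUR}

For a node $x=(\alpha,t)$, a number $k\in\N$ and $f\in X$ we define
$$\tau_{x,k}(f)=f(\alpha,t)-\sum_{i=1}^4 f(\alpha,(t,i,k)),\qquad
e_k(f)=\inf_{F}\ \sup_{x\in M\setminus F}|\tau_{x,k}(f)|,$$
where $F$ runs over the finite subsets of $M$. These functionals are modelled on the Talagrand operators of \cite{Haydontrees}. However, the family $(\tau_{x,k}(f))_{x\in M}$ need not belong to $c_0(M)$, and $e_k(f)$ is its distance to that space.

\begin{lem}\label{tags}
For every $f\in X$ and $x\in M$ we have $\lim_k\tau_{x,k}(f)=f(x)$ and $\lim_k e_k(f)=0$.
\end{lem}

\begin{proof}
The functionals $\tau_{x,k}$ and the seminorms $e_k$ are bounded by $5\|\cdot\|_\infty$, so we may assume that $f$ is the characteristic function of a generator. A generator contains only finitely many tags of any given node, and this gives the first limit.

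For a singleton, $e_k(f)=0$ for every $k$. Let $f=\chi_{V_{(\alpha,u)}}$. Then $\tau_{(\alpha,t),k}(f)\neq0$ only when $t=u$, or $t=u|q$ with $q\in u$ and $n(q)<k$. There are finitely many such $t$, as $n$ is injective. The other nodes $x$ are affected only by the blocks of the last ladder of $\alpha$. For all of them $\tau_{x,k}(f)=0$ as soon as $k$ exceeds the number $w(q_1)$ of that ladder. Hence $e_k(f)=0$ for large $k$.
\end{proof}

For a seminorm $\psi$ we write $\Delta_\psi(f,g)=2\psi(f)^2+2\psi(g)^2-\psi(f+g)^2$. A norm $\psi$ is LUR if $\Delta_\psi(f,f_l)\to0$ implies $f_l\to f$. We use Deville's lemma in the following form \cite[Lemma 1.1]{Haydontrees}, cf.\ also \cite[Chapter VII]{DGZ}. If $(\varphi_i)_{i\in I}$ and $(\psi_i)_{i\in I}$ are families of seminorms on $X$, uniformly bounded on the unit ball, then there is an equivalent norm $N$ such that, whenever $\Delta_N(f,f_l)\to 0$, there are $i_l\in I$ with
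$$\varphi_{i_l}(f)\to\sup_{i\in I}\varphi_i(f)\quad\text{and}\quad\Delta_{\psi_{i_l}}(f,f_l)\to0.$$

\begin{prop}\label{LUR}
The space $X$ admits an equivalent LUR norm.
\end{prop}

\begin{proof}
Every $W\in\mathcal R$ is a countable compact space, so $C(W)$ is separable and has an equivalent LUR norm $N_W\leq\|\cdot\|_\infty$. For finite $F\subset M$ put $V_F=\bigcup_{x\in F}V_x$. Given integers $k,m\geq 1$ and $a,b\geq0$, let $I$ be the set of pairs $(F,G)$ with $F\subset M$, $G\subset P\setminus V_F$, $|F|=a$ and $|G|=b$. Writing $W=V_F\cup G$, we define
\begin{align*}
\varphi_{F,G}(f)&=\sum_{x\in F}|\tau_{x,k}(f)|+\frac1m\sum_{p\in G}|f(p)|,\\
\psi_{F,G}(f)^2&=N_W(f|_W)^2+\|f|_{L\setminus W}\|_\infty^2.
\end{align*}
Deville's lemma provides a norm for each quadruple $(k,m,a,b)$. Let $N^2$ be the sum of the squares of these countably many norms, with positive weights so small that $N$ is an equivalent norm.

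Suppose that $\Delta_N(f,f_l)\to0$, and let $\eps>0$. The set $\{x\in M:|f(x)|\geq\eps\}$ is compact, so it has a finite subset $F_0$ such that $V_{F_0}$ covers it. By Lemma \ref{tags} there are $k$ and $\theta>e_k(f)$ such that the finite set
$$F=\{x\in M:|\tau_{x,k}(f)|\geq\theta\}$$
contains $F_0$. Since $\theta>e_k(f)$, we have $\sup_{x\notin F}|\tau_{x,k}(f)|<\theta$. The set $G=\{p\in L\setminus V_F:|f(p)|\geq\eps\}$ is compact and consists of tags, so it is finite. With $W=V_F\cup G$ we have $\|f|_{L\setminus W}\|_\infty<\eps$. Take $a=|F|$ and $b=|G|$. The two strict inequalities show that, for $m$ large enough,
$$\varphi_{F,G}(f)>\sup\{\varphi_i(f): i\in I,\ i\neq(F,G)\}.$$
For this quadruple, the indices $i_l$ given by Deville's lemma are eventually equal to $(F,G)$. Therefore $\Delta_{\psi_{F,G}}(f,f_l)\to0$. It follows that $f_l\to f$ uniformly on $W$ and that $\|f_l|_{L\setminus W}\|_\infty\to\|f|_{L\setminus W}\|_\infty<\eps$. Thus $\limsup_l\|f_l-f\|_\infty\leq2\eps$.
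\end{proof}

\section{A Fr\'echet smooth norm}\label{sectionFrechet}

In this section $X$ carries the LUR norm $\|\cdot\|$ of Proposition \ref{LUR}. Let $\mathcal F$ be the set of all convex $1$-Lipschitz functions $\Phi:X\to\R$ which are \emph{rotund}, in the sense that
$$\inf\left\{\Phi(f)+\Phi(g)-2\Phi\big(\tfrac{f+g}{2}\big):\|g-f\|\geq r\right\}>0\qquad(f\in X,\ r>0).$$
Rotundity is preserved by adding a convex function. If $\nu\in\partial\Phi(f)$, the expression inside the infimum is at most $\Phi(g)-\Phi(f)-\nu(g-f)$.

The function $R(f)=(1+\|f\|^2)^{1/2}$ belongs to $\mathcal F$. Indeed, the expression above does not decrease as $g$ moves away from $f$ along a ray, so it is enough to consider $\|g-f\|=r$. If it tended to $0$ along a sequence of such points $g_l$, we would get $\|g_l\|\to\|f\|$ and $\|f+g_l\|\to2\|f\|$, because $(1+s^2)^{1/2}$ is strictly convex and increasing for $s\geq 0$. This is impossible for a LUR norm.

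The next lemma cuts a function of $\mathcal F$ into pieces which, up to linear terms, have half the Lipschitz constant. The use of the last member of a transfinite chain met by the subdifferential comes from Jayne and Rogers \cite{JayRog}. The countable decomposition is of the kind used in \cite{Memoir}.

\begin{lem}\label{pieces}
For every $\Phi\in\mathcal F$ there are pairwise disjoint sets $J_m$, numbers $\delta_m>0$ $(m\in\N)$ and functions $\Phi_i$, $i\in\bigcup_mJ_m$, such that
\begin{enumerate}
\item $\Phi_i=\nu_i+\frac12\Theta_i$ with $\nu_i\in X^*$ and $\Theta_i\in\mathcal F$;
\item $\Phi_i\leq\Phi$ for all $i$, and for each $f\in X$ there is $i$ with $\Phi_i(f)=\Phi(f)$;
\item for each $m$, the family of sets $\{f:\Phi_i(f)>\Phi(f)-\delta_m\}$, $i\in J_m$, is locally finite.
\end{enumerate}
\end{lem}

\begin{proof}
Since $X$ is Asplund, every nonempty subset of $B_{X^*}$ has a nonempty relatively weak$^*$ open subset of diameter at most $\frac14$. So there is a decreasing transfinite sequence $(C_\xi)$ of weak$^*$ compact sets, going from $B_{X^*}$ to $\emptyset$, with intersections at limit ordinals, and such that $C_\xi\setminus C_{\xi+1}$ has diameter at most $\frac14$.

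For $f\in X$, compactness gives a last ordinal $\xi(f)$ such that $\partial\Phi(f)$ meets $C_{\xi(f)}$. We choose $\nu_f$ in this intersection and put $\ell_f(g)=\Phi(f)+\nu_f(g-f)$. For $j,k\in\N$, let $H_{j,k}$ be the set of all $f$ such that
$$\|g-f\|\leq\tfrac3j\ \Rightarrow\ \xi(g)\leq\xi(f),\qquad\quad
\|g-f\|\geq\tfrac1j\ \Rightarrow\ \ell_f(g)\leq\Phi(g)-\tfrac1k.$$
These sets cover $X$, by the norm to weak$^*$ upper semicontinuity of $\partial\Phi$ and the rotundity of $\Phi$. For fixed $j,k$, the sets $H_{j,k,\xi}=\{f\in H_{j,k}:\xi(f)=\xi\}$ are at mutual distance at least $3/j$. For each $i=(j,k,\xi)$ with $H_i\neq\emptyset$ we define
$$\Gamma_i=\sup_{f\in H_i}\ell_f,\qquad \Phi_i=\tfrac34\Gamma_i+\tfrac14\Phi.$$
Property (2) is clear. If $\nu\in C_\xi\setminus C_{\xi+1}$, then $\Gamma_i-\nu$ is convex and $\frac14$-Lipschitz. Hence (1) holds with $\nu_i=\frac34\nu$ and $\Theta_i=\frac32(\Gamma_i-\nu)+\frac12\Phi$.

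If $\Phi_i(g)>\Phi(g)-\frac3{4k}$, then $\ell_f(g)>\Phi(g)-\frac1k$ for some $f\in H_i$, and so $g$ is within $1/j$ of $H_i$. For fixed $j,k$, the sets $\{\Phi_i>\Phi-\frac3{4k}\}$ are therefore at mutual distance at least $1/j$. We get (3) by enumerating the pairs $(j,k)$.
\end{proof}

We now glue the pieces by an implicit equation, as with the generalized Orlicz norms of \cite{HajHay}. Each piece has to be smoothed in its turn. As in \cite{Haydontrees}, we solve this recursion by the contraction principle.

\begin{prop}\label{Frechet}
The space $X$ admits an equivalent norm of class $C^1$.
\end{prop}

\begin{proof}
Let $\mathcal Z$ be the set of all families $U=(U_{\Phi,\eps}:\Phi\in\mathcal F,\ 0<\eps\leq1)$ of convex functions on $X$ with $\Phi\leq U_{\Phi,\eps}\leq\Phi+\eps$. It is a nonempty complete metric space for the distance $\sup_{\Phi,\eps,f}|U_{\Phi,\eps}(f)-U'_{\Phi,\eps}(f)|$. Each $U_{\Phi,\eps}$ is $1$-Lipschitz, being convex and at bounded distance from a $1$-Lipschitz function.

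We define a map $U\mapsto\hat U$ on $\mathcal Z$. For each $\Phi$ we fix once and for all the objects of Lemma \ref{pieces}. Given $\Phi$ and $\eps$, put $\eta_m=\frac13\min\{\delta_m,\eps/m\}$ and, for $i\in J_m$,
$$v_i=\nu_i+\tfrac12U_{\Theta_i,\eta_m}+2\eta_m,\qquad\text{so that}\qquad \Phi_i+2\eta_m\leq v_i\leq\Phi_i+3\eta_m.$$
Consider the convex function $G:X\times\R\to[0,\infty]$ given by
$$G(f,s)=\sum_m\sum_{i\in J_m}\left(\frac{\max\{v_i(f)-s,0\}}{\eta_m}\right)^2.$$
This sum is locally finite on the open set $\{(f,s):s>\Phi(f)\}$. Indeed, a term can be nonzero there only if $3\eta_m>s-\Phi(f)$ and $\Phi_i(f)>\Phi(f)-\delta_m$. Locally, the first condition leaves finitely many $m$, and the second leaves finitely many $i\in J_m$.

If $i\in J_m$ satisfies $\Phi_i(f)=\Phi(f)$, then $G(f,\Phi(f)+\eta_m)\geq1$. On the other hand $G(f,\Phi(f)+\eps)=0$. On $(\Phi(f),\infty)$ the function $G(f,\cdot)$ is continuous, and it is strictly decreasing as long as it is positive. So the equation $G(f,s)=1$ has a unique solution $s=\hat U_{\Phi,\eps}(f)$, and it lies in $(\Phi(f),\Phi(f)+\eps]$. The function $\hat U_{\Phi,\eps}$ is convex, since its epigraph is $\{G\leq1\}$. Thus $\hat U\in\mathcal Z$.

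If all the $v_i$ are changed by at most $\gamma$, then the solution $s$ changes by at most $\gamma$. Hence $U\mapsto\hat U$ is a contraction with constant $\frac12$. Let $U$ be its fixed point.

A continuous convex function $v$ is Fr\'echet differentiable at $f$ if and only if
$$\omega(v,f)=\limsup_{h\to0}\frac{v(f+h)+v(f-h)-2v(f)}{\|h\|}$$
vanishes. Let $\Omega\leq2$ be the supremum of $\omega(U_{\Phi,\eps},f)$ over all $\Phi$, $\eps$ and $f$. By local finiteness and the finite-dimensional implicit function theorem, near any given $f$ we have $U_{\Phi,\eps}=E(v_{i_1},\ldots,v_{i_p})$, where $E$ is of class $C^1$ and its partial derivatives are nonnegative with sum $1$. As the $v_i$ are Lipschitz, the first order expansion of $E$ gives
$$\omega(U_{\Phi,\eps},f)\leq\max_{l\leq p}\omega(v_{i_l},f)\leq\tfrac12\Omega.$$
Therefore $\Omega=0$. All the functions $U_{\Phi,\eps}$ are Fr\'echet differentiable and, being convex, of class $C^1$.

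Finally, $v(f)=U_{R,1}(f)+U_{R,1}(-f)$ is an even convex function of class $C^1$, with $v(0)\leq4$ and $v(f)\geq2\|f\|$. The set $\{v\leq5\}$ is the unit ball of an equivalent norm. On its boundary $v'(f)(f)\geq v(f)-v(0)\geq1$, so this norm is of class $C^1$ by the implicit function theorem.
\end{proof}

\section{No norm of class $C^2$}\label{sectionNo}

We say that a continuous convex function $\Phi$ on $X$ has \emph{locally compact subdifferential} if every point has a neighborhood $O$ such that $\partial\Phi(O)=\bigcup_{f\in O}\partial\Phi(f)$ is relatively norm compact. Then $\Phi$ is weakly sequentially continuous on $O$, because
$$|\Phi(f)-\Phi(g)|\leq\sup\{|\nu(f-g)|:\nu\in\partial\Phi(O)\}\qquad(f,g\in O).$$
From now on $X$ carries the supremum norm, and balls are closed.

\begin{thm}\label{nocompact}
No Lipschitz convex function $\Phi:X\to\R$ with locally compact subdifferential satisfies $\Phi(f)\to\infty$ as $\|f\|_\infty\to\infty$.
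\end{thm}

Let us first deduce part (3) of Theorem \ref{main}. H\'ajek \cite{Hajek} proved that, for scattered $K$, every Fr\'echet differentiable real function on $C(K)$ with locally uniformly continuous derivative has locally compact derivative. That is, the derivative maps some neighborhood of each point into a norm compact set. Let $N$ be an equivalent norm on $C(K)$ whose derivative is locally uniformly continuous away from the origin. We apply H\'ajek's theorem to $\zeta\circ N$, where $\zeta$ is a $C^\infty$ function which vanishes near $0$ and is the identity on $[\frac12,\infty)$. It follows that each $f$ with $N(f)\geq1$ has a neighborhood whose image under $\partial N$ is relatively compact. The same holds if $N$ depends locally on finitely many coordinates, since then the subgradients lie locally in a bounded subset of a finite-dimensional space. In both cases the restriction of $\max\{N,1\}$ to $X$ contradicts Theorem \ref{nocompact}.

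For the proof of the theorem we need the following version of Kurepa's argument, which will be established in Section \ref{sectionKurepa}.

\begin{lem}\label{Kurepa}
Let $c$ be a map from $T\setminus\{\emptyset\}$ into a countable set. For each nonempty $t\in T$, let $i_t\in\{1,2,3,4\}$, $w_t\in\N$ and a finite set $E_t\subset\Q$ be given. Then there is a ladder $(u,q_1,q_2,\ldots)$ whose rungs $t_j=u|q_j$ are nonempty and satisfy
$$c(t_j)=c(u),\qquad d(q_j)=i_{t_j},\qquad w(q_j)=w_{t_j},\qquad q_j\notin E_{t_j}.$$
\end{lem}

For $\alpha\in\mathcal A$, let $Q_\alpha$ be the set of all $h\in X$ such that $0\leq h\leq1$, $h$ vanishes outside $L_\alpha\cup D_\alpha$, and $h(x)=1$ for some node $x\in L_\alpha$. The main step is the passage from one copy of the tree to the next.

\begin{lem}\label{step}
Let $\Psi$ be a Lipschitz convex function on $X$ with locally compact subdifferential, and suppose that $\inf_{h\in Q_\alpha}\Psi(h)>\Psi(0)$. Then there are a ladder $\lambda$ and $g\in X$ with $\|g\|_\infty\leq1$ such that
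$$\inf_{h\in Q_{\alpha^\frown\lambda}}\Psi\big(g-\tfrac12h\big)>\Psi(g).$$
\end{lem}

\begin{proof}
We identify $L_\alpha$ with $T\cup S$ and write $V_t$ for $V_{(\alpha,t)}$. Define $a>0$ by $\inf_{Q_\alpha}\Psi=\Psi(0)+4a$.

\medskip
\emph{Step 1: a subgradient with an atom at a given node.} Fix a nonempty $t\in T$. We apply Ekeland's principle to the function $G(g)=\Psi(g)-2a\,g(t)$ on the closed set $Z=\{g\in X:0\leq g\leq\chi_{V_t}\}$. We get $g\in Z$ such that
$$G(g)\leq G(0)\qquad\text{and}\qquad G(g')\geq G(g)-a\|g'-g\|_\infty\quad(g'\in Z).$$
If $g(t)=1$, then $g\in Q_\alpha$ and $G(g)\geq G(0)+2a$. Hence $g(t)<1$. So for every small enough compact open neighborhood $W$ of $t$ and all small $s>0$ we have $g+s\chi_W\in Z$, and therefore $\Psi(g+s\chi_W)\geq\Psi(g)+as$. It follows that some $\nu_W\in\partial\Psi(g)$ satisfies $\nu_W(W)\geq a$. The set $\partial\Psi(g)$ is norm compact. Taking a norm cluster point of the $\nu_W$ as $W$ shrinks to $t$, we obtain $\nu\in\partial\Psi(g)$ with $\nu(\{t\})\geq a$.

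Choose a rational $\rho_t\in(0,1]$ such that $\Psi$ is weakly sequentially continuous on the ball $B(g,2\rho_t)$, and put $\eps_t=a\rho_t/10$. Let $g_t\in Z$ be a locally constant function with rational values, and let $\mu_t$ be the restriction of $\nu$ to a finite set containing $t$. If $g_t$ is close enough to $g$ and $\mu_t$ is close enough to $\nu$, then $\Psi$ is weakly sequentially continuous on $B(g_t,\rho_t)$ and
\begin{equation}\label{support}
\Psi(f)\geq\Psi(g_t)+\mu_t(f-g_t)-\eps_t\qquad\text{whenever }\|f\|_\infty\leq2.
\end{equation}
Moreover $\mu_t(\{t\})\geq a$, and $\|\mu_t\|$ is at most the Lipschitz constant of $\Psi$.

\medskip
\emph{Step 2: the choice of the ladder.} The function $g_t$ is a rational combination of characteristic functions of generators. Multiplying by $\chi_{V_t}$ and using Lemma \ref{intersections}, we can write its restriction to $L_\alpha$ as
\begin{equation}\label{expression}
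\theta\,\chi_{I_t}+\sum_l a_l\,\chi_{I_{t|p_l}}+\sum_l b_l\,\chi_{\{(t|p'_l,\,d(p'_l),\,k_l)\}}.
\end{equation}
Here the sums are finite, the coefficients are rational, $p_l,p'_l\in t$, and $\theta=g_t(t)\in[0,1]$.

Since $\mu_t$ has finite support, we can choose $w_t\in\N$ such that $k\leq w_t$ for every tag $(t,i,k)\in\supp\mu_t$. We can also choose $z_t\in t$ such that $\supp\mu_t$ contains no tag of any node $r$ with $z_t\in r\prec t$. We let the color $c(t)$ consist of the following data:
\begin{itemize}
\item the numbers $\rho_t$, $w_t$, $z_t$ and the integer part of $\Psi(g_t)/\eps_t$;
\item the lists of numbers $\theta,a_l,p_l,b_l,p'_l,k_l$ which appear in (\ref{expression});
\item the finite set $D_\alpha\cap\supp\mu_t$ and the restriction of $g_t$ to it.
\end{itemize}
There are countably many colors, because $D_\alpha$ is countable.

Let $i_t\in\{1,2,3,4\}$ be an index $i$ for which $\mu_t(\{(t,i,k):k\in\N\})$ is largest. Let $E_t$ consist of the rationals $q$ with $n(q)<w_t$, together with the rationals $\min(r\setminus t)$, where $r\succ t$ and $\supp\mu_t$ contains one of the following: the node $r$, a tag of $r$, or a point of $L_{\alpha^\frown\lambda}$ for some ladder $\lambda$ with top $r$. The set $E_t$ is finite.

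Lemma \ref{Kurepa} now provides a ladder $\lambda=(u,q_1,q_2,\ldots)$ with rungs $t_j$. We shall prove that $\lambda$ and $g_u$ are as required. We write $\rho,\eps,w,z,\theta$ for the values common to $u$ and all the $t_j$, and we put
$$\mu_j=\mu_{t_j},\qquad\beta_j=\mu_j\big(\{(t_j,d(q_j),k):k\in\N\}\big).$$
The block $B^\lambda_j$ consists of the first $w$ terms of the other three sequences of tags of $t_j$. So the choice of $w$ and of $d(q_j)=i_{t_j}$ gives
\begin{equation}\label{block}
\mu_j(B_j^\lambda)\leq3\beta_j.
\end{equation}
Since $q_j\notin E_{t_j}$, the support of $\mu_j$ misses $L_{\alpha^\frown\lambda}$, and it contains neither a node $r\succeq t_j\cup\{q_j\}$ nor a tag of such a node. In particular it misses $B^\lambda_l$ for $l>j$. It also misses $B_l^\lambda$ for $l<j$, because $z\in t_l\prec t_j$. Thus
\begin{equation}\label{onlyblock}
\supp\mu_j\cap(L_{\alpha^\frown\lambda}\cup D_{\alpha^\frown\lambda})\subset B_j^\lambda.
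\end{equation}

Next we compute $\mu_j(g_u-g_{t_j})$. Both functions vanish outside $L_\alpha\cup D_\alpha$, and they agree on $D_\alpha\cap\supp\mu_j$. Since $u|p=t_j|p$ for $p\in t_j$, formula (\ref{expression}) shows that $g_u-g_{t_j}=\theta\chi_{I_u\setminus I_{t_j}}$ on $L_\alpha$. The only points of $I_u\setminus I_{t_j}$ which can lie in $\supp\mu_j$ are the tags $(t_j,d(q_j),k)$ with $k\leq n(q_j)$. As $n(q_j)\geq w$, we conclude that $\mu_j(g_u-g_{t_j})=\theta\beta_j$. The equality of colors also gives $\Psi(g_{t_j})\geq\Psi(g_u)-\eps$. Hence (\ref{support}) yields
\begin{equation}\label{key}
\Psi(g_u+h)\geq\Psi(g_u)+\theta\beta_j+\mu_j(h)-2\eps\qquad(\|h\|_\infty\leq1,\ j\in\N).
\end{equation}

\medskip
\emph{Step 3: the tags carry negative mass.} Let $W_j\subset V_{t_j}\setminus\bigcup_{l<j}V_{t_l}$ be a compact open neighborhood of $t_j$ which meets $\supp\mu_j$ only in $t_j$. These sets are pairwise disjoint, so $\chi_{W_j}\to0$ weakly. By weak sequential continuity on $B(g_u,\rho)$, we have $\Psi(g_u+\rho\chi_{W_j})\leq\Psi(g_u)+\eps$ for large $j$. On the other hand $\mu_j(\rho\chi_{W_j})\geq a\rho=10\eps$. So (\ref{key}) gives $\theta\beta_j\leq-7\eps$, and since $0\leq\theta\leq1$,
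\begin{equation}\label{negative}
\beta_j\leq\theta\beta_j\leq-7\eps\qquad\text{for all large }j.
\end{equation}

\medskip
\emph{Step 4: the next copy is detected.} Let $h\in Q_{\alpha^\frown\lambda}$. It takes the value $1$ at some node of $L_{\alpha^\frown\lambda}$. By Proposition \ref{topology}, for every $\gamma>0$ there are infinitely many $j$ such that $h\geq 1-\gamma$ on $B_j^\lambda$. The norms $\|\mu_j\|$ are bounded, so (\ref{onlyblock}) and (\ref{block}) show that $\mu_j(h)\leq3\beta_j+\eps$ for infinitely many $j$. We take such a $j$ for which (\ref{negative}) holds. Then, by (\ref{key}),
$$\Psi\big(g_u-\tfrac12h\big)-\Psi(g_u)\ \geq\ \beta_j-\tfrac12(3\beta_j+\eps)-2\eps\ =\ -\tfrac12\beta_j-\tfrac52\eps\ \geq\ \eps.$$
The number $\eps$ does not depend on $h$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nocompact}]
Suppose that $\Phi$ is such a function. We construct $f_m\in X$, $\alpha_m\in\mathcal A$ and nonzero real numbers $s_m$ such that
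\begin{equation}\label{state}
\inf_{h\in Q_{\alpha_m}}\Phi(f_m+s_mh)>\Phi(f_m).
\end{equation}
We start with $f_0=0$, $\alpha_0=\emptyset$ and $s_0$ large, which is possible because the elements of $Q_\emptyset$ have norm one. Given (\ref{state}), we apply Lemma \ref{step} to $\Psi(h)=\Phi(f_m+s_mh)$ and $\alpha_m$, and we set
$$f_{m+1}=f_m+s_mg,\qquad\alpha_{m+1}=\alpha_m{}^\frown\lambda,\qquad s_{m+1}=-\tfrac12s_m.$$
Since $\|f_{m+1}-f_m\|_\infty\leq|s_m|=2^{-m}|s_0|$, the sequence $(f_m)$ converges to some $f\in X$.

Every $Q_\alpha$ contains a weakly null sequence, for instance the characteristic functions of the disjoint sets $V_{(\alpha,\{l\})}\setminus\bigcup_{l'<l}V_{(\alpha,\{l'\})}$, $l\in\N$. Hence, by (\ref{state}), $\Phi$ is not weakly sequentially continuous on the ball $B(f_m,|s_m|)$. But every neighborhood of $f$ contains one of these balls. This contradicts the local compactness of $\partial\Phi$ at $f$.
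\end{proof}

\section{About Kurepa's tree}\label{sectionKurepa}

It remains to prove the two lemmas on $T=\sigma\Q$. The first is a routine construction in $\mathcal P(\N)$ modulo finite sets. The second refines Kurepa's diagonal argument, cf.\ \cite{Todorcevic} and \cite[Section 3]{Aviles}.

\begin{proof}[Proof of Lemma \ref{setsA}]
By recursion on the order type of $t$, we define sets $A_t\subset A'_t\subset\N$, with $A'_t\setminus A_t$ infinite, such that $A_r\subset^*A_t$ and $A'_t\subset^*A'_r$ whenever $r\prec t$. Let $A_\emptyset$ be the set of even numbers and $A'_\emptyset=\N$.

Given $A_t$ and $A'_t$, we choose pairwise disjoint infinite subsets $Y_q,Y'_q$ $(q\in\Q)$ of $A'_t\setminus A_t$. For each immediate successor $t\cup\{q\}$ of $t$ we put
$$A_{t\cup\{q\}}=A_t\cup Y_q,\qquad A'_{t\cup\{q\}}=A_t\cup Y_q\cup Y'_q.$$

If $t$ is nonempty and has no maximum, it is the union of a sequence $r_1\prec r_2\prec\cdots$. We pick distinct numbers $y_m\in\bigcap_{l\leq m}(A'_{r_l}\setminus A_{r_l})$, which is possible because this intersection almost contains $A'_{r_m}\setminus A_{r_m}$. With $Y=\{y_m:m\in\N\}$, we put
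$$A_t=\bigcup_m\Big(A_{r_m}\cap\bigcap_{l\leq m}A'_{r_l}\Big)\setminus Y,\qquad A'_t=A_t\cup Y.$$
For all $l,m$ we have $A_{r_m}\subset^*A'_{r_l}$ and $Y\subset^*A'_{r_l}\setminus A_{r_l}$, so the requirements are met.

The successor step shows that $A_u\setminus A_t$ is infinite when $t\prec u$. If $t$ and $u$ are incomparable, they extend different immediate successors $r\cup\{q\}$ and $r\cup\{q'\}$ of $r=t\wedge u$, and then
$$A_r\subset^*A_t\cap A_u\subset^*A'_{r\cup\{q\}}\cap A'_{r\cup\{q'\}}=A_r.$$
For comparable nodes the required equality is clear.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Kurepa}]
Let $c_1,c_2,\ldots$ list the values of $c$, each of them infinitely often. We construct nodes $u_0\prec u_1\prec\cdots$, each with a maximum, and rationals $b_0>b_1>\cdots$ with $\max u_m<b_m$. At some steps a rational number will be \emph{assigned} to a color. We begin with $u_0=\{0\}$ and $b_0=1$. At step $m\geq 1$ there are two cases.

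Suppose first that there is $t\succ u_{m-1}$ with $\sup t<b_{m-1}$ and $c(t)=c_m$. We take such a $t$. By the density of the fibers of $(d,w,\pi)$, we can choose a rational $q\notin E_t$ with $\sup t<q<b_{m-1}$ such that $d(q)=i_t$, $w(q)=w_t$, and $\pi(q)$ is the increasing list of the rationals assigned to $c_m$ at earlier steps. We assign $q$ to $c_m$ and put $u_m=t\cup\{q\}$.

If there is no such $t$, we put $u_m=u_{m-1}\cup\{q\}$ for any rational $q$ with $\max u_{m-1}<q<b_{m-1}$, and we assign nothing. In both cases we choose $b_m$ with $q<b_m<b_{m-1}$.

Let $u=\bigcup_mu_m\in T$. For every $m\geq 1$ we have $u\succ u_{m-1}$ and $\sup u\leq b_m<b_{m-1}$. So, whenever $c_m=c(u)$, the node $u$ itself shows that the first case occurred at step $m$. Hence infinitely many rationals $q_1<q_2<\cdots$ were assigned to the color $c(u)$. They are cofinal in $u$ and satisfy $\pi(q_j)=(q_1,\ldots,q_{j-1})$. Thus $(u,q_1,q_2,\ldots)$ is a ladder. Its rungs are the nodes $t$ chosen at those steps, and so it has the required properties.
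\end{proof}

\end{document}
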